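# A dichotomy for induced subgraph isomorphism and maximum common induced subgraph on edge-stable graph classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of Induced Subgraph Isomorphism (ISI) and Maximum Common Induced Subgraph (MCIS) on every hereditary graph class that excludes a half graph. This includes all hereditary classes that have bounded shrub-depth or exclude a biclique as a subgraph. The boundary is the same for both problems, and it is given by one obstruction: many flipped copies of a connected graph that contains two large anticomplete connected sets. If the obstruction occurs, both problems are NP-hard (in one case under reductions with advice). Otherwise, both reduce in deterministic polynomial time to Bipartite Exact Matching, and hence have randomized polynomial-time algorithms. The matching oracle cannot be avoided, since on one tractable class ISI is equivalent to Bipartite Exact Matching. Finally, we show that 3-MCIS is NP-hard for cluster vertex deletion number 1, which answers a question of Koana, Kumabe, and Otachi.

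## 1 Introduction

Two basic ways to compare graphs are to ask whether one occurs inside the other and to ask how large a piece they share. We consider the induced versions of these questions.

> **Induced Subgraph Isomorphism (ISI)**
> **Input:** A host graph $G_1$ and a pattern graph $G_2$.
> **Question:** Is $G_2$ isomorphic to an induced subgraph of $G_1$?

> **Maximum Common Induced Subgraph (MCIS)**
> **Input:** Graphs $G_1,G_2$ and an integer $t$.
> **Question:** Is some graph with at least $t$ vertices isomorphic to an induced subgraph of each?

ISI is a special case of MCIS. When we restrict either problem to a class $\mathcal C$, both input graphs are promised to belong to $\mathcal C$.

**Prior work on structural parameterization.** The known tractable and intractable cases lie close together. ISI is NP-hard on linear forests and on cographs [4, 8], and for treedepth 3 [2, 9, 11]. In contrast, MCIS is fixed-parameter tractable for vertex cover number [1], vertex integrity [9], twin cover number and neighborhood diversity [11].

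For the cluster vertex deletion number $\mathrm{cvd}$, Hanaka et al. [11] gave an XP algorithm. Koana, Kumabe, and Otachi [13] then obtained randomized FPT algorithms through a colored matching problem. Their conclusions raise two issues: the role of exact matching in derandomization, and the complexity of the three-graph problem 3-MCIS when $\mathrm{cvd}=1$.

These results treat one parameter at a time. We ask which property of a graph class is responsible for tractability.

### 1.1 Our contributions

A class is *hereditary* if it is closed under induced subgraphs. It is *edge-stable* if, for some $t$, no member has distinct vertices $a_1,\dots,a_t,b_1,\dots,b_t$ such that $a_ib_j$ is an edge exactly when $i\le j$. Examples are all classes that exclude a biclique as a subgraph, and all classes of bounded shrub-depth. Bounding any of the parameters above gives an edge-stable class.

To *flip* a vertex-colored graph, choose a symmetric $0/1$ rule $F$ on pairs of colors, and toggle the adjacency of each pair of vertices whose colors have value 1. A *flipped $mQ$* is a flip of the disjoint union of $m$ copies of $Q$, where each vertex is colored by its name in $Q$. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them.

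**Definition 1.1.** A *$\tau$-fork* is a connected graph that has two anticomplete connected sets, each with at least $\tau$ vertices. A graph $Q$ is *repeatable* in $\mathcal C$ if $\mathcal C$ contains a flipped $mQ$ for every $m$. A class is *tame* if, for some $\tau$, no $\tau$-fork is repeatable in it.

Our algorithm uses the following problem, which belongs to RP [17].

> **Bipartite Exact Matching**
> **Input:** A bipartite graph with red and blue edges, and an integer $k$.
> **Question:** Does some perfect matching have exactly $k$ red edges?

**Theorem 1.2.** *Let $\mathcal C$ be a hereditary class.*

1. *If $\mathcal C$ is edge-stable and tame, then ISI and MCIS on $\mathcal C$ can be solved in deterministic polynomial time with an oracle for Bipartite Exact Matching. They can also be solved in randomized polynomial time without false positives.*
2. *If $\mathcal C$ is not tame, then ISI and MCIS on $\mathcal C$ are NP-hard under polynomial-time reductions with polynomial advice. No advice is needed if $\mathcal C$ has bounded shrub-depth or excludes a biclique as a subgraph.*

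Thus, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, tameness characterizes randomized polynomial-time solvability of both problems on edge-stable hereditary classes. We do not assume that $\mathcal C$ is decidable. The advice only tells the reduction which flips of long paths belong to $\mathcal C$.

By Lemma 2.2 below, the tame classes include those of bounded vertex integrity, neighborhood diversity, twin cover number, or $\mathrm{cvd}$. They also include star forests and disjoint unions of complete multipartite graphs. Linear forests, cographs, and forests of treedepth 3 are not tame.

Both tameness and edge-stability survive the addition of $k$ arbitrary vertices to each graph of a class, because these vertices meet at most $k$ copies of $Q$, or $k$ pairs $a_i,b_i$. We therefore obtain the following.

**Corollary 1.3.** *For every tame edge-stable hereditary class $\mathcal H$, ISI and MCIS have randomized XP algorithms parameterized by the sum of the vertex deletion distances of the inputs to $\mathcal H$.*

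In [13], exact matching is an obstacle to derandomizing a subroutine. Among tame classes, it is an obstacle for ISI itself.

**Theorem 1.4.** *There is a tame hereditary class of bounded shrub-depth on which ISI and MCIS are equivalent to Bipartite Exact Matching under deterministic polynomial-time Turing reductions.*

Consequently, all the problems in Theorem 1.2(1) have deterministic polynomial-time algorithms if and only if Bipartite Exact Matching is in P.

Our last result concerns 3-MCIS, which asks for a common induced subgraph of three graphs. It is polynomial for $\mathrm{cvd}=0$ and NP-hard for $\mathrm{cvd}=2$ [13]. We settle the remaining case.

**Theorem 1.5.** *3-MCIS is NP-hard when all three graphs have cluster vertex deletion number 1.*

### 1.2 Further Related Work

For non-induced Subgraph Isomorphism, Jansen and Marx [12] classified hereditary pattern classes when the host is unrestricted. Bodlaender et al. [2] studied classes that exclude a fixed substructure. Algebraic matching algorithms are used for subgraph problems in [12] and by Marx and Pilipczuk [16]. The closest predecessor of our algorithm is [13], from which we take the idea of pairing components by a constrained matching.

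Two recent preprints concern the oracle. Du [5] announces that Bipartite Exact Matching is in P. Goel [10] derives a deterministic $2^{n^{o(1)}}$-time algorithm from recently announced lower bounds for the permanent. Either bound would transfer to Theorem 1.2(1). Our proofs use neither, and we do not derandomize exact matching ourselves.

### 1.3 Preliminaries

We write $[n]=\{1,\dots,n\}$. All embeddings are induced. A *$q$-flip* is a flip with at most $q$ colors. Applying a flip twice restores the graph. We use the following observation, obtained by pairing colorings.

**(F)** Let $D$ be a $p$-flip of $G$, and let $P$ be a component of $D$. Replacing $D[P]$ by a $q$-flip of $G[P]$ gives a $p(q+1)$-flip of $G$.

A *$(d,q)$-tree-model* of $G$ is a rooted tree whose leaves are the vertices of $G$, all at depth $d$, together with a coloring $c\colon V(G)\to[q]$. The adjacency of two vertices must depend only on their colors and the depth of their lowest common ancestor. A class has *bounded shrub-depth* if all its members have such models for fixed $d,q$ [7]. Such classes are edge-stable. For fixed $d,q$, a model can be computed in polynomial time when one exists [6].

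We need the edge-stable case of a theorem of Mählmann. Here $P_t$ is the path on $t$ vertices.

**Proposition 1.6** ([15, Theorem 1.1]). *An edge-stable hereditary class has unbounded shrub-depth if and only if it contains a flipped $tP_t$ for every $t$, that is, if and only if every path is repeatable in it.*

A *$(d,q)$-decomposition* of $G$ consists of a coloring $c\colon V(G)\to[q]$ and a rooted tree of depth at most $d$ whose nodes are vertex sets. The root is $V(G)$, and the leaves are the singletons. Each inner node $x$ comes with a disconnected flip $D_x$ of $G[x]$, taken with respect to $c$, whose components are the children of $x$.

A tree-model gives such a decomposition in polynomial time: to split a set $x$, flip by the adjacency rule at the lowest common ancestor of its vertices. For a nonempty vertex set $P$, let $\operatorname{top}(P)$ be the smallest node containing $P$. The decomposition is *$(\tau,\kappa)$-thin* if each $D_x$ has at most $\kappa$ components that are $\tau$-forks. We always assume $\tau\ge2$.

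A *crown* is a set $Y$ of inner nodes that contains the root and is closed under ancestors. Its *frontier* consists of the nodes outside $Y$ whose parents lie in $Y$. The frontier partitions $V(G)$.

A crown defines a $q|Y|$-flip $D_Y$ of $G$. Color $v$ by $(c(v),y(v))$, where $y(v)$ is the smallest node of $Y$ containing $v$. To a pair $u,v$, apply the rule of the lowest common ancestor of $y(u)$ and $y(v)$. The components of $D_Y$ are then the frontier nodes, and $D_Y[z]=D_x[z]$ for a frontier node $z$ with parent $x$.

### 1.4 Technical Overviews

**Overview for Theorem 1.2(1).** A common subgraph inherits two decompositions, which may use different flips and cross each other. We align them. After opening a bounded crown in each tree and flipping the common subgraph, its large components form a matching between the two frontiers. The remaining components have bounded size, so it suffices to count them by isomorphism type. Recursion on pairs of frontier nodes then produces a bipartite matching problem with a constant number of exact sum constraints.

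**Overview for Theorem 1.2(2).** Adding many complete copies of a repeatable graph to both inputs forces embeddings to respect the flip. We may therefore work with disjoint unions. If all paths are repeatable, we encode triangle partitions by path lengths. Otherwise, Ramsey's theorem gives a fork with two sets of twins of adjustable size. Such a fork can host either one smaller fork or two separate halves, and this choice encodes satisfiability.

## 2 Algorithm for ISI and MCIS

### 2.1 Thin decompositions

Fix $d,q,\tau,\kappa$. A component is *large* if it has at least $\tau$ vertices. We first compare an arbitrary flip with a thin decomposition.

**Lemma 2.1.** *Let $G$ have a $(\tau,\kappa)$-thin $(d,q)$-decomposition, and let $D$ be a $p$-flip of an induced subgraph $G[U]$. Call a node* crowded *if it contains two large components of $D$, or a component of $D$ that is a $\tau$-fork. Then:*

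1. *At most $(pq+\kappa+1)^d$ nodes are crowded.*
2. *Every node is the top of at most $2(pq)^2$ components of $D$.*

*Proof.* Fix an inner node $x$. The *shade* of a vertex in $U\cap x$ is the pair of its colors in the decomposition and in $D$. There are at most $pq$ shades. Whether $D$ and $D_x$ disagree on a pair of vertices depends only on their shades.

(1) Let $W$ be the union of the components of $D$ that lie inside single children of $x$. Call a child $z$ *exceptional* if some shade occurs in $W\cap z$ but not in $W\setminus z$. At most $pq$ children are exceptional.

Suppose $z$ is not exceptional, and take distinct $u,v\in W\cap z$. Choose $u'\in W\setminus z$ with the shade of $u$. The pair $u'v$ is a non-edge in both $D$ and $D_x$, so these graphs agree on $uv$. They therefore agree on all of $W\cap z$. If $z$ is crowded, it follows that the connected graph $D_x[z]$ is a $\tau$-fork.

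Hence $x$ has at most $pq+\kappa$ crowded children. Ancestors of crowded nodes are crowded, which gives the bound.

(2) A component with top $x$ has an edge between different children of $x$, and $D$ and $D_x$ disagree on that pair. Suppose more than $2(pq)^2$ components have top $x$. Then three of them have such edges $u_1v_1,u_2v_2,u_3v_3$ with the same ordered pair of shades. For $i\ne j$, the pair $u_iv_j$ is a non-edge of $D$, and hence an edge of $D_x$. The path $u_1v_2u_3v_1$ puts $u_1$ and $v_1$ in the same child, a contradiction. The claim is trivial for leaves. ∎

**Lemma 2.2.** *An edge-stable hereditary class is tame if and only if, for some constants $d,q,\tau,\kappa$, every member is an induced subgraph of a graph with a $(\tau,\kappa)$-thin $(d,q)$-decomposition. For a tame class, thin decompositions of the members, with fixed constants, can be computed in polynomial time.*

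*Proof.* Suppose the decompositions exist, and a flipped $mQ$ belongs to the class for a $\tau$-fork $Q$. Apply Lemma 2.1 with $D=mQ$ and $p=|V(Q)|$. Every component has a crowded top, so $m$ is bounded in terms of $Q$ and the constants. Thus $Q$ is not repeatable.

Conversely, suppose no $\tau$-fork is repeatable. Since $P_{2\tau+1}$ is a $\tau$-fork, Proposition 1.6 gives bounded shrub-depth. We can therefore compute $(d,q)$-decompositions for fixed $d,q$. We show that they are thin.

Every $\tau$-fork has an induced $\tau$-fork with at most $3\tau$ vertices. To see this, choose anticomplete connected sets $A,B$ of size $\tau$ and a shortest $A$–$B$ path $v_0\dots v_\ell$. If $\ell\le\tau+1$, take the two sets and the path. Otherwise, take $A\cup\{v_1,\dots,v_{\tau+1}\}$, in which $A$ is anticomplete to $\{v_2,\dots,v_{\tau+1}\}$.

There are finitely many forks $Q$ of this size. So for some $m$, the class contains no flipped $mQ$ for any of them. If some $D_x$ had sufficiently many fork components, then $m$ of them would contain copies of the same small fork $Q$ with the same coloring. These copies would induce a flipped $mQ$ in the original graph, which is impossible. ∎

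### 2.2 Aligning two decompositions

From now on, decompositions are $(\tau,\kappa)$-thin $(d,q)$-decompositions. Constants may depend on these four numbers.

**Lemma 2.3.** *Let $P\subseteq V(G)$ have at least two vertices. There is a $q(\kappa+1)^d$-flip of $G[P]$ whose large components have pairwise disjoint tops, all strictly contained in $\operatorname{top}(P)$.*

*Proof.* Work in the subtree rooted at $\operatorname{top}(P)$. Build a crown $Y$ from its root by adding, for each $x\in Y$, all children that are $\tau$-forks in $D_x$. Then $|Y|\le(\kappa+1)^d$, and no component of $D_Y$ is a $\tau$-fork. Hence each frontier node contains at most one large component of $D_Y[P]$. ∎

The next lemma is the structural core of the algorithm. We identify the vertices of a common induced subgraph with their images in both graphs.

**Lemma 2.4.** *There is a constant $r$ with the following property. Let $G_1,G_2$ have at least two vertices each, let $T_1,T_2$ be their decompositions, and let $H$ be a common induced subgraph. Then there are an $r$-flip $D$ of $H$ and crowns $Y_i$ of $T_i$, with $|Y_i|\le r$, such that for $i=1,2$ the large components of $D$ lie in pairwise distinct frontier nodes of $Y_i$.*

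*Proof.* We may assume $|V(H)|\ge2$. Write $\operatorname{top}_i$ for tops in $T_i$. Start with the flip $D$ of $H$ given by Lemma 2.3 in $T_1$. To *split* a large component $P$, replace $D[P]$ by the flip given by Lemma 2.3 for $P$, again in $T_1$. Splitting preserves the following invariant.

**(I)** The large components have pairwise disjoint tops in $T_1$, and none of these tops is the root.

Call a large component $P$ *bad* if $\operatorname{top}_2(P)$ is the root or contains another large component. Its *level* is the depth of $\operatorname{top}_2(P)$. While bad components exist, perform a round: let $j$ be their minimum level, and split all bad components of level $j$.

We claim that there are at most $d^2$ rounds. Consider one round. The components it creates have level at least $j$. Let $P'$ be a large component of level at most $j$ that is not bad before the round, and let $P$ be a component being split. The node $\operatorname{top}_2(P')$ does not contain $P$, and it is no deeper than $\operatorname{top}_2(P)$. The two nodes are therefore disjoint, so $P'$ is still not bad after the round.

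It follows that the minimum bad level never decreases. Moreover, every bad component of level $j$ after the round was created in that round. Each split increases the depth of the top in $T_1$, and large components have tops of depth less than $d$. Thus each of the $d$ possible levels is processed in at most $d$ rounds. This proves the claim.

The top in $T_2$ of a bad component is the root or is crowded. By Lemma 2.1, the number of components split in a round is therefore bounded in terms of the current number of colors. By (F) and the claim, the final flip has a bounded number of colors.

Let $Y_i$ consist of the root of $T_i$ and all nodes that contain two large components of the final flip. This is a crown, of bounded size by Lemma 2.1. No large component has its top in $Y_i$. For $i=1$ this follows from (I), and for $i=2$ it holds because no component is bad. Each large component thus lies in a frontier node, and no frontier node contains two. ∎

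### 2.3 Reduction to Bipartite Exact Matching

The recursion must also report the small components left over on each side. We therefore solve a more general problem.

**Profiles.** Let $\Sigma$ be a finite alphabet with a subset $\Sigma^+$ of *shared* labels. Labelings $\lambda_i\colon V(G_i)\to\Sigma$ are *compatible* if there is a label-preserving isomorphism between the subgraphs induced by the vertices with shared labels. This isomorphism need not preserve the colors of the decompositions.

The *$s$-profile* of a colored and labeled graph lists the number of induced copies of every colored and labeled graph with at most $s$ vertices. For fixed $s$ and fixed sets of colors and labels, there are polynomially many profiles. We use two standard properties, both with polynomial-time conversions.

- A profile determines the profile obtained by renaming or merging colors and labels, by deleting all vertices with given labels, or by flipping according to colors and labels.
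- A profile determines, and is determined by, the numbers of color- and label-preserving homomorphisms from connected graphs with at most $s$ vertices. These numbers add under disjoint union. See [14, Section 5.2]; the identities there apply unchanged to colored graphs.

Let $z$ be a frontier node of a crown $Y$, and let $\pi$ be the profile of a labeling of $G[z]$. Write $w_z(\pi)$ for the vector of these homomorphism numbers in $D_Y[z]$, taken with the colors of $D_Y$. The two properties give:

**(P)** The sum of the vectors $w_z$ over the frontier determines the profile of the whole labeled graph $G$.

In particular, we can compute the set of profiles of all labelings of a single graph in polynomial time. Take the crown consisting of the root, recurse on its children, and form the possible sums one child at a time.

**Lemma 2.5.** *Fix $\Sigma,\Sigma^+$ and $s\ge1$. Given $G_1,G_2$ with thin decompositions, we can compute all pairs of $s$-profiles of compatible labelings in polynomial time with an oracle for Bipartite Exact Matching.*

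*Proof.* We use induction on $d$, for all alphabets and all $s$ simultaneously. If one graph has a single vertex, compatibility means that each shared label occurs equally often in both graphs. The two sets of single-graph profiles then give the answer. This covers $d=0$. Now assume both graphs have at least two vertices.

**Guesses.** Take $r$ from Lemma 2.4. Enumerate crowns $Y_1,Y_2$ of size at most $r$ and a flip rule $F$ on $[r]$. There are polynomially many choices. Put $s'=\max\{s,\tau\}$ and
$$
\Sigma'=(\Sigma\setminus\Sigma^+)\ \cup\ \bigl(\Sigma^+\times[r]\times\{\text{small},\text{large}\}\bigr).
$$
In $\Sigma'$, only the labels marked large are shared. We call a vertex small or large according to its label.

Given $\Sigma'$-labelings of the two graphs, obtain $R_i$ from $G_i$ by keeping the small and large vertices and flipping by $F$, using the middle entries of their labels. Call the pair of labelings *valid* if the following hold.

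- **(a)** There is a matching between the two frontiers such that the labelings are compatible on each matched pair, and unmatched nodes contain no large vertex.
- **(b)** In each $R_i$, every edge incident with a large vertex joins two large vertices of the same frontier node.
- **(c)** The small vertices induce isomorphic labeled graphs in $R_1$ and $R_2$, and all components of these graphs have fewer than $\tau$ vertices.

**Correctness.** Suppose the labelings are valid. By (a) and (b), the large vertices induce isomorphic labeled graphs in $R_1$ and $R_2$, and they have no small neighbors. With (c), this gives a label-preserving isomorphism from $R_1$ to $R_2$. Undoing the flip shows that the underlying $\Sigma$-labelings are compatible.

Conversely, take compatible $\Sigma$-labelings, and apply Lemma 2.4 to their common subgraph. Extend each shared label by the color of the vertex in $D$ and by whether its component is large. Match the two frontier nodes that contain each large component. The resulting labelings are valid for the corresponding guess.

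It therefore suffices to list, for each guess, the profile pairs of valid labelings.

**Weights.** Use $s'$-profiles over $\Sigma'$. Append one coordinate to $w_z$: the number of edges of $R_i$ between large vertices of $z$. Let $W_i$ be the sum of these vectors over the frontier of $Y_i$. By (P), it determines the profiles of $G_i$ and $R_i$.

The pair $(W_1,W_2)$ also decides (b) and (c). For (b), check that there is no large–small edge, and that the number of large–large edges equals the appended coordinate. For (c), first check that no $\tau$ small vertices induce a connected graph. The numbers of small components of each labeled isomorphism type can then be recovered from the induced subgraph counts, in decreasing order of size. Check that these numbers agree.

It remains to list the pairs $(W_1,W_2)$ attained by labelings that satisfy (a).

**The matching instance.** Let $Z_i$ be the frontier of $Y_i$, and let $\bar Z_i$ contain a copy $\bar z$ of each $z\in Z_i$. Construct a bipartite multigraph with sides $Z_1\cup\bar Z_2$ and $Z_2\cup\bar Z_1$ as follows.

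- For $z_1\in Z_1$ and $z_2\in Z_2$, recursively compute all profile pairs $(\pi_1,\pi_2)$ of compatible labelings of $G_1[z_1]$ and $G_2[z_2]$. For each, add an edge $z_1z_2$ of weight $(w_{z_1}(\pi_1),w_{z_2}(\pi_2))$.
- For $z\in Z_i$ and each profile $\pi$ of a labeling of $G_i[z]$ without large vertices, add an edge $z\bar z$. Its weight is $w_z(\pi)$ in position $i$ and zero in the other position.
- Join $\bar Z_1$ completely to $\bar Z_2$ by edges of weight zero.

The weights of the perfect matchings are exactly the required pairs $(W_1,W_2)$.

The weight vectors have constant dimension and polynomially bounded nonnegative entries. Reading them in a base larger than every possible coordinate sum turns them into polynomially bounded integers. Replace each edge of weight $w$ by a path with $2w+3$ edges. Color $w$ of its odd-numbered edges red and all its other edges blue. A perfect matching uses either all the odd-numbered or all the even-numbered edges of each path. So one oracle call tests each possible total weight.

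Frontier nodes have thin decompositions of depth at most $d-1$. Thus the recursion has constant depth and polynomial branching, and all its alphabets have constant size. The running time is polynomial. ∎

*Proof of Theorem 1.2(1).* Compute thin decompositions by Lemma 2.2. Apply Lemma 2.5 with $\Sigma=\{0,1\}$, $\Sigma^+=\{1\}$ and $s=1$. The output lists the sizes of all common induced subgraphs.

For the randomized algorithm, answer each oracle call by the algorithm of [17], repeated until the total failure probability is at most $1/3$. An error can only omit an attainable profile pair, so there are no false positives. ∎

## 3 Hardness on classes that are not tame

Let $\mathcal C$ be hereditary. Induced subgraphs of repeatable graphs are repeatable. A repeatable graph $Q$ has only finitely many flip rules, so a single rule puts the flipped $mQ$ in $\mathcal C$ for all $m$. We call such a rule *admissible*.

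### 3.1 Removing the flip

**Lemma 3.1.** *Let $Q$ be a connected graph with $t$ vertices and an admissible rule $F$. Let $D_1,D_2$ be disjoint unions of proper induced subgraphs of $Q$, whose vertices keep their names in $Q$. Obtain $G_i$ by adding $N=|V(D_1)|+2t+1$ copies of $Q$ to $D_i$ and flipping by $F$. Then $G_1,G_2\in\mathcal C$, and:*

1. *If $D_2$ has a name-preserving embedding into $D_1$, then $G_2$ embeds into $G_1$.*
2. *If $G_2$ embeds into $G_1$, then $D_2$ embeds into $D_1$.*

*Proof.* Membership in $\mathcal C$ and (1) are immediate. For (2), let $\phi$ be an embedding, and let $\widehat D_i$ be $G_i$ before flipping. Its degrees are less than $t$. Give two names the same *type* if their rows in $F$ are equal.

A vertex *distinguishes* two other vertices if it is adjacent to exactly one of them. In $G_i$, two vertices of the same type are distinguished by at most $2t-2$ vertices. Two vertices of different types are distinguished by at least $N-2$ vertices, since each added copy of $Q$ containing neither supplies one.

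The image of $\phi$ misses at most $|V(D_1)|$ vertices, and $2t-2+|V(D_1)|<N-2$. Hence $\phi$ maps each type $\alpha$ into a single type $\rho(\alpha)$.

Fix types $\alpha,\beta$ and a vertex $u$ of type $\alpha$ in $G_2$. At least $N-1\ge t$ vertices of type $\beta$ lie outside its component in $\widehat D_2$. For at least one such vertex $v$, the pair $\phi(u)\phi(v)$ is a non-edge of $\widehat D_1$. Since $\phi$ preserves adjacency after flipping, we get $F(\alpha,\beta)=F(\rho(\alpha),\rho(\beta))$.

Thus $\phi$ also embeds $\widehat D_2$ into $\widehat D_1$. The added copies of $Q$ are the only components with $t$ vertices, so they are mapped onto each other. What remains is an embedding of $D_2$ into $D_1$. ∎

### 3.2 Long paths

**Lemma 3.2.** *If every path is repeatable in $\mathcal C$, then ISI on $\mathcal C$ is NP-hard under polynomial-time reductions with polynomial advice.*

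*Proof.* It is NP-complete to decide whether the edges of a tripartite graph can be partitioned into triangles [3]. Identify each of the parts $X,Y,Z$ with a subset of $[n]$, where $n$ is the input length. Put $L=10n^3$, and let $Q$ be the path on the integers from $-2L$ to $3L$. Assign the positions
$$
-L-x\quad(x\in X),\qquad ny\quad(y\in Y),\qquad 2L+n^2z\quad(z\in Z).
$$
Represent each edge by the subpath strictly between the positions of its ends. Let $D_1$ be the disjoint union of the $XZ$-paths. Let $D_2$ be the disjoint union of the $XY$- and $YZ$-paths.

The *span* of a path is its number of vertices plus one. The three kinds of paths have spans
$$
L+x+ny,\qquad 2L+n^2z-ny,\qquad 3L+x+n^2z .
$$
We may assume that the three edge sets have equal size and that $D_1,D_2$ have equal total span, since a triangle partition requires both.

A triangle partition gives a name-preserving embedding of $D_2$ into $D_1$. Conversely, consider any embedding. The spans placed in a host path sum to at most its span. As the totals agree, equality holds in every host path.

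A host path has span less than $4L$, so it receives at most one $YZ$-path. By counting, it receives exactly one. The remaining span lies strictly between $0$ and $2L$, so it is filled by exactly one $XY$-path. If the host represents $x''z''$ and the two pieces represent $xy$ and $y'z'$, then
$$
(x-x'')+n(y-y')+n^2(z'-z'')=0 .
$$
Each difference has absolute value less than $n$, so all three vanish. We obtain a triangle partition.

Now apply Lemma 3.1. The advice is an admissible rule for $Q$. ∎

### 3.3 Forks without long paths

**Lemma 3.3.** *If $\mathcal C$ is not tame and some path is not repeatable in it, then ISI on $\mathcal C$ is NP-hard.*

*Proof.* We first extract a regular family of forks, and then reduce from satisfiability.

**Regular forks.** For some $\ell$, no repeatable graph has an induced $P_\ell$. Take a repeatable $\tau$-fork with an admissible rule and anticomplete connected sets $S_1,S_2$. Both sets induce graphs of diameter less than $\ell$. As $\tau$ grows, we therefore find $\alpha\in S_1$ and $\beta\in S_2$ with arbitrarily many neighbors in their own sets.

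Let $K$ be a shortest $\alpha$–$\beta$ path. It has fewer than $\ell$ vertices. Let $A$ consist of the neighbors of $\alpha$ in $S_1\setminus K$, and let $B$ consist of the neighbors of $\beta$ in $S_2\setminus K$.

By the pigeonhole principle and the ordinary and bipartite Ramsey theorems, we can shrink $A$ and $B$, keeping them arbitrarily large, so that both adjacency and the flip rule are invariant under all permutations of $A$ and of $B$. There are finitely many such invariant patterns. One of them occurs with arbitrarily large $A$ and $B$, and we fix it.

We obtain connected graphs $Q(a,b)$, consisting of $K$, the first $a$ vertices of $A$, and the first $b$ vertices of $B$. These graphs and admissible rules for them can be constructed in time polynomial in $a+b$. Let $Q_L(a)$ be the subgraph induced by $\alpha$ and the $A$-part, and let $Q_R(b)$ be the subgraph induced by $\beta$ and the $B$-part. These two subgraphs are connected and anticomplete.

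**An assignment problem.** Satisfiability is NP-complete when every variable occurs in three distinct clauses, twice positively and once negatively. This follows by giving each occurrence its own variable, linking the copies by a cycle of implications, and negating variables where needed [18]. Let the variables be $1,\dots,n$.

Give the two positive occurrences of a variable the pairs $(l,h)=(0,1)$ and $(1,2)$. Give its negative occurrence the pair $(0,2)$. For an occurrence $o$ of variable $i$ in clause $j$, create two *supplies* and one *joint demand*:
$$
p_o=(3i+h,\,2j),\qquad p'_o=(3i+l,\,2j+1),\qquad w_o=(3i+l,\,2j).
$$
For each variable $i$, create *left demands* $3i,3i+1,3i+2$. For each clause $j$ with $k_j$ literals, create one *right demand* $2j+1$ and $k_j-1$ right demands $2j$.

A joint demand occupies both coordinates of one supply. A left demand occupies a first coordinate, and a right demand occupies a second coordinate. An assignment of all demands is *feasible* if every coordinate is occupied exactly once, by a value no larger than itself. We claim that a feasible assignment exists exactly when the formula is satisfiable.

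Given a satisfying assignment, put $w_o$ on $p_o$ if the literal at $o$ is true, and on $p'_o$ otherwise. For either value of variable $i$, its remaining first coordinates are $3i,3i+1,3i+2$. Every clause $j$ retains a second coordinate $2j+1$. So all demands can be placed.

Conversely, take a feasible assignment. The sum of $\lfloor a/3\rfloor$ over first coordinates $a$ is the same for supplies and demands. So is the sum of $\lfloor b/2\rfloor$ over second coordinates $b$. Every demand therefore stays within its own variable and its own clause. In particular, $w_o$ occupies $p_o$ or $p'_o$. Call $o$ *active* in the first case.

The demand $2j+1$ forces an active occurrence in clause $j$. Suppose the negative occurrence of $i$ is active together with a positive one. Then the three remaining first coordinates, minus $3i$, contain either two zeros or no $2$. They cannot serve $0,1,2$. Hence the active literals are consistent, and they satisfy the formula.

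**The graphs.** Put $k=|V(K)|+1$, $f(a)=ka$, and $g(b)=k(b+3n+3)$. The graph $D_1$ has a component $Q(f(a),g(b))$ for each supply $(a,b)$. The graph $D_2$ has such a component for each joint demand, a component $Q_L(f(a))$ for each left demand $a$, and a component $Q_R(g(b))$ for each right demand $b$. A feasible assignment gives a name-preserving embedding.

Now take any embedding of $D_2$ into $D_1$. Call the $A$- and $B$-parts of components *bundles*. The vertices of a host bundle are twins. Vertices from different pattern bundles are distinguished by a copy of $\alpha$ or $\beta$. Thus each host bundle meets the image of at most one pattern bundle.

Each pattern bundle is mapped into one host component and has more than $|V(K)|$ vertices, so its image meets a host bundle. Both graphs have $12n$ bundles. This correspondence is therefore a bijection.

A pattern bundle exceeds its host bundle in size by at most $|V(K)|<k$. Since all sizes are multiples of $k$, it is no larger. Every $B$-bundle is larger than every $A$-bundle. So the $6n$ pattern $B$-bundles go to the $6n$ host $B$-bundles, and $A$-bundles go to $A$-bundles. The two bundles of a joint demand go to the same component. We have obtained a feasible assignment.

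Finally, apply Lemma 3.1 with a graph $Q(a^*,b^*)$ that properly contains all the components used. ∎

*Proof of Theorem 1.2(2).* Lemmas 3.2 and 3.3 cover all cases. For bounded shrub-depth, Proposition 1.6 puts us in the case of Lemma 3.3. If a biclique is excluded as a subgraph, every admissible rule is zero, because a nonzero rule creates large bicliques as $m$ grows. Then Lemma 3.2 needs no advice either. ∎

## 4 Equivalence with Bipartite Exact Matching

*Proof of Theorem 1.4.* Take an instance with sides $U$ and $[n]$, where $|U|=n$. Let it have $m_r$ red edges, $m_b$ blue edges, and target $k$. We may assume $0\le k\le m_r$ and $0\le n-k\le m_b$.

**Construction.** For each edge $e=uv$ with $u\in U$, the host contains:

- sets $A_e$ and $B_e$ of sizes $v+1$ and $2n+2-v$;
- adjacent vertices $x_e,y_e$, with $x_e$ complete to $A_e$ and $y_e$ complete to $B_e$;
- a cycle $Z_e$ complete to $x_e$, of length 5 if $e$ is red and 6 if $e$ is blue.

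For each $u\in U$, the union of the sets $A_e\cup B_e$ over the edges at $u$ forms a clique $K_u$. There are no other edges.

For each $v\in[n]$, the pattern has a component $J_v$. It consists of a clique $A\cup B$ with $|A|=v+1$ and $|B|=2n+2-v$, and adjacent vertices $x,y$ complete to $A,B$, respectively. The pattern also has $m_r-k$ isolated 5-cycles and $m_b-(n-k)$ isolated 6-cycles.

**Correctness.** A perfect matching with $k$ red edges gives an embedding. Place each $J_v$ at the matching edge incident with $v$, and use the cycles of all unmatched edges.

Conversely, the host's induced cycles of length at least four are exactly the cycles $Z_e$ and the cycles $a\,x_e\,y_e\,b$ with $a\in A_e$ and $b\in B_e$. The component $J_v$ has two induced 4-cycles that meet exactly in $\{x,y\}$. So this pair is mapped to some $\{x_e,y_e\}$, and $A,B$ are mapped into $A_e,B_e$ in some order. Since $|B|>|A_e|$, the set $A$ goes into $A_e$ and $B$ goes into $B_e$. The two size inequalities force $e$ to be incident with $v$.

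Different components $J_v$ use different cliques $K_u$. We thus obtain a perfect matching $M$. The cycles $Z_e$ with $e\in M$ are unavailable, so $M$ has at most $k$ red edges and at most $n-k$ blue edges. It therefore has exactly $k$ red edges.

**The class.** Let $\mathcal E$ be the hereditary closure of all such hosts, allowing arbitrary sizes for $A_e$ and $B_e$. It also contains all the patterns.

Color each host vertex by its role, where the role of a cycle vertex includes the length of the cycle and its position on it. Grouping vertices first by $u$ and then by $e$ gives a $(3,15)$-tree-model. So $\mathcal E$ has bounded shrub-depth.

The resulting decomposition is $(9,0)$-thin:

- In a component of the host, every connected set with nine vertices meets the clique $K_u$.
- After that clique is flipped, the components correspond to edges $e$. Every connected set with nine vertices contains one of the adjacent vertices $x_e,y_e$.
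- The last flip leaves singletons.

By Lemma 2.2, $\mathcal E$ is tame. Theorem 1.2(1) supplies the reduction in the other direction. ∎

## 5 On the complexity of 3-MCIS

*Proof of Theorem 1.5.* We reduce from positive 1-in-3 SAT [8]. There are clauses $1,\dots,m$, each with three distinct variables, and exactly one variable in each clause must be true.

Each of our graphs consists of disjoint cliques and one *apex* vertex. As in [13], we describe cliques by signatures and align the apices with an anchor clique. A clique has signature $(a,\sigma)$ if it has $\sigma$ vertices, of which $a$ are adjacent to the apex. When apices correspond, $(a,\sigma)$ fits into $(a',\sigma')$ exactly when
$$
0\le a'-a\le\sigma'-\sigma .
$$

**Construction.** Put $g=2m+2$. Consider a variable occurring in clauses $j_1>\dots>j_h$, where $h\ge1$. Let $a_1,\dots,a_{2h}$ be the sequence $2j_1+1,\,2j_1,\,\dots,\,2j_h+1,\,2j_h$. Choose sizes $\sigma_0>\dots>\sigma_{2h+1}$ whose first and last gaps are $2g$ and whose other gaps are $g$. Different variables receive disjoint ranges of sizes, all at least $2g$ and polynomially bounded.

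The variable has the following cliques:

- At level $0$, one clique $(2g,\sigma_0)$.
- At each level $k\in[2h]$, a *low* clique $(a_k,\sigma_k)$ and a *high* clique $(g+a_k,\sigma_k)$.
- At level $2h+1$, one clique $(0,\sigma_{2h+1})$.

Put the odd levels in $G_1$ and the even levels in $G_2$. For $1\le k<2h$, a clique of level $k+1$ fits into one of level $k$ exactly when both are low or both are high. Both cliques of level 1 fit into level 0. The clique of level $2h+1$ fits into both cliques of level $2h$.

Let $S$ exceed all these sizes. In $G_3$, create cliques that each have $S$ non-neighbors of the apex, and the following numbers of neighbors:

- for each clause $j$, one clique each with $g+2j+1$ and $2j$, and two cliques each with $2j+1$ and $g+2j$;
- for each variable, one clique with $0$.

Add to all three graphs an *anchor* clique with $3S$ neighbors and $3S$ non-neighbors of the apex. Each graph now has $\mathrm{cvd}=1$. Set
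$$
t=1+6S+\sum_{\text{variables}}\ \sum_{k=1}^{2h+1}\sigma_k .
$$

**Correctness.** ($\Rightarrow$) Given a solution, take the apex, the anchor, and one clique from each level $1,\dots,2h+1$ of every variable. On levels $1,\dots,2h$, alternate between high and low, starting with high exactly when the variable is true.

For $k\in[2h]$, the chosen cliques of levels $k$ and $k+1$ fit into the two cliques of level $k$. Together with the two end levels, this gives embeddings into $G_1$ and $G_2$.

For each of its clauses $j$, a true variable contributes the neighbor counts $g+2j+1$ and $2j$. A false variable contributes $2j+1$ and $g+2j$. With one true variable per clause, these are exactly the counts available in $G_3$. So we have a common induced subgraph with $t$ vertices.

($\Leftarrow$) Sort the clique sizes of each graph in nonincreasing order. For one variable, the lists in $G_1$ and $G_2$ are
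$$
\sigma_1,\sigma_1,\sigma_3,\sigma_3,\dots,\sigma_{2h+1}
\qquad\text{and}\qquad
\sigma_0,\sigma_2,\sigma_2,\dots,\sigma_{2h},\sigma_{2h}.
$$
The entrywise minimum of the three complete lists therefore consists of $6S$ and, for each variable, $\sigma_1,\dots,\sigma_{2h+1}$. Its sum is $t-1$. The sorted clique sizes of any common subgraph that avoids all apices are bounded entrywise by this list.

Let $H$ be a common induced subgraph with at least $t$ vertices. Delete the vertices that are mapped to an apex in some graph, and call the result $H'$. Between one and three vertices are deleted. Hence the largest clique of $H'$ has at least $6S-2$ vertices, and it is mapped into all three anchors.

Every deleted vertex has both a neighbor and a non-neighbor in this clique. It must therefore be mapped to the apex in all three graphs. So exactly one vertex was deleted, and the clique sizes of $H'$ equal the list of minima.

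Fix a variable, and let $K_k$ be the clique of $H'$ of size $\sigma_k$. For $k\in[2h]$, consider the input graph that contains level $k$. It has as many cliques of size greater than $\sigma_k$ as $H'$ does, and the same holds for size at least $\sigma_{k+1}$. Hence $K_k$ and $K_{k+1}$ occupy the two cliques of level $k$.

The clique $K_k$ fills its host, so it is low or high, and $K_{k+1}$ fits into the other clique of that level. Thus $K_1,\dots,K_{2h}$ alternate between low and high. Declare the variable true if $K_1$ is high.

Under either truth value, an occurrence in clause $j$ contributes $g+4j+1$ neighbors of the apex. The non-anchor cliques of $H'$ therefore contain at least as many neighbors of the apex in total as those of $G_3$. The embedding pairs these cliques bijectively, and no clique has more neighbors than its host. So the counts agree in every pair.

The count $g+2j+1$ occurs exactly once in $G_3$. Hence clause $j$ has exactly one true variable. ∎

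## 6 Conclusions

On edge-stable hereditary classes, repeatable forks determine the complexity of both ISI and MCIS. Without them, the large pieces of a solution are paired by a matching and the small pieces can be counted. With them, two large pieces can share a host component, and already ISI is hard. Exact matching captures the derandomization question for the whole tractable side.

Two questions remain. First, the exponent of our algorithm depends on the class, so the algorithm does not imply the FPT bounds of [13]. For which tame classes is vertex deletion distance an FPT parameter? Second, our hardness theorem holds for all hereditary classes, while our algorithm needs edge-stability. We have not classified the tame classes that contain arbitrarily large half graphs. Those of bounded clique-width are a natural next case.
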